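\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Uniqueness of universal dimension formulae}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a universal formula for a (quantum) dimension, written as a
product over linear forms in Vogel's parameters. We show that its values on the
twelve lines carrying the simple Lie algebras never determine it, even if
the ambiguity is required to be symmetric in the parameters. This settles the
uniqueness problem of Avetisyan and Mkrtchyan. We also describe the quantum
ambiguities and deduce that quantum formulae with few factors, or with small
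coefficients, are unique among formulae of the same kind.
\end{abstract}

\section{Introduction}
Let $\mathfrak g$ be a complex simple Lie algebra with Vogel parameters
$\alpha,\beta,\gamma$, and put $t:=\alpha+\beta+\gamma$. The parameters are
defined up to scaling and permutation. With a suitable normalization of the
variable $x$, the quantum dimension of the adjoint representation is
\begin{equation}\label{adjoint}
\frac{\sinh x(\alpha-2t)}{\sinh x\alpha}\cdot
\frac{\sinh x(\beta-2t)}{\sinh x\beta}\cdot
\frac{\sinh x(\gamma-2t)}{\sinh x\gamma}\,,
\end{equation}
and the limit $x\to0$ is $\dim\mathfrak g$. Formulae of the same shape are known
for many other representations. They are functions on a whole projective plane,
whereas the simple Lie algebras lie on just twelve lines in it. Avetisyan and
Mkrtchyan \cite{AM} asked whether the shape of such a formula, together with its
values at the simple Lie algebras, determines it.

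The purpose of this note is to answer that question. For suitable equations
$\ell_1,\dots,\ell_{12}$ of the lines and every integer $c\geqslant205$, the
product
$$\prod_{J\subseteq\{1,\dots,12\}}
\Bigl(\sinh x\bigl(ct+\textstyle\sum_{j\in J}\ell_j\bigr)\Bigr)^{(-1)^{|J|}}$$
turns out to be symmetric in $\alpha,\beta,\gamma$, equal to $1$ on all twelve
lines, and regular at every simple Lie algebra. Neither it nor its limit
$x\to0$ is constant, so the answer is no. On the other hand, a nonconstant
quotient of hyperbolic sines that equals $1$ on the twelve lines has at least $28$
factors in its numerator. This gives a sense in which (\ref{adjoint}) is unique
after all. The results are collected in Theorem~\ref{summary}.

\section{Some history and notation}
The parameters were introduced by Vogel \cite{Vo}. Their values are as follows,
where $a=-\frac23,1,2,4,8$ gives the types $\mathsf G_2,\mathsf F_4,\mathsf E_6,
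\mathsf E_7,\mathsf E_8$.
\renewcommand{\arraystretch}{1.2}
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}\hline
\mathfrak g&(\alpha,\beta,\gamma)&t&\mbox{line}\\\hline\hline
\mathfrak{sl}_N&(-2,2,N)&N&\alpha+\beta=0\\
\mathfrak{so}_N&(-2,4,N-4)&N-2&2\alpha+\beta=0\\
\mathfrak{sp}_{2N}&(-2,1,N+2)&N+1&\alpha+2\beta=0\\
\mbox{exceptional}&(-2,a+4,2a+4)&3a+6&2\alpha+2\beta-\gamma=0\\\hline
\end{array}
\end{equation}
Permuting the coordinates produces $3+6+3=12$ lines, which we call the
\emph{Vogel lines}. Formula (\ref{adjoint}) is due to Westbury \cite{We}.
Landsberg and Manivel \cite{LM} found dimension formulae for infinite series of
representations; for their quantum versions see \cite{Mk}.

By a \emph{product formula} we mean an expression
\begin{equation}\label{product}
Q=\pm\prod_{i=1}^k\frac{\sinh xL_i}{\sinh xM_i}
\end{equation}
where the $L_i$ and $M_i$ are nonzero complex linear forms in
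$\alpha,\beta,\gamma$. We cancel pairs with $L_i=\pm M_j$ and call the remaining
number $k$ the \emph{length} of $Q$. The formula is \emph{integral} if all its
forms have integer coefficients. Rational coefficients can be made integral
by rescaling $x$. We write $Q=Q^0\,\widehat Q$, where
$Q^0:=\pm\prod_iL_i/M_i$ is the \emph{classical limit}. Then $\widehat Q$ is a
power series in $x$ with constant term $1$ whose coefficients are polynomials in
$\alpha,\beta,\gamma$.

We say that $Q$ \emph{equals $1$ on a line} if both the rational function $Q^0$
and the series $\widehat Q$ restrict to $1$ there. This holds as soon as $Q$ is
defined and equal to $1$, identically in $x$, at infinitely many points of the
line. A \emph{non-uniqueness factor} is a product formula $Q\neq1$ that equals
$1$ on all Vogel lines.

Avetisyan and Mkrtchyan \cite{AM} found products that equal $1$ on three or four
of the lines and related them to configurations of points and lines, the
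Pappus configuration among them. They left the case of all twelve lines open, and
pointed out that a suitable configuration of type $(144_3\,36_{12})$, if one
could be found, would give a symmetric factor for ordinary dimensions.
We return to this proposal in Proposition~\ref{net}.

We use three ideas from discrete tomography. The alternating sum over the
vertices of a box is the standard example of a signed set with vanishing
projections, going back to Lorentz \cite{Lo}. The description of all such sets
by divisibility of polynomials is due to Hajdu and Tijdeman \cite{HT}. Bounding
their size by counting extreme points is, in the plane, an argument found in
R\'enyi's paper \cite{Re}.

\section{Power sums and exponential sums}
To the product formula (\ref{product}) we attach the power sums
$$p_{2n}:=\sum_{i=1}^k\bigl(L_i^{\,2n}-M_i^{\,2n}\bigr)\qquad(n\geqslant1)$$
and the exponential sum
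$$D_Q:=\sum_{i=1}^k\bigl(e^{L_i}+e^{-L_i}-e^{M_i}-e^{-M_i}\bigr).$$
Exponentials of distinct linear forms are linearly independent. Hence $D_Q$
determines $Q$ up to sign, and its \emph{support}, the set of forms occurring
with nonzero coefficient, is well defined. Power sums link the product to the
sum, as they do in the expansion of cyclotomic products by Todd polynomials
in \cite{BS}.

\begin{lemma}\label{powersums}
For a nonzero linear form $\ell$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\widehat Q=1$ on $\ell=0$;
\item[\textup{(ii)}] $\ell$ divides $p_{2n}$ for all $n\geqslant1$;
\item[\textup{(iii)}] $D_Q$ vanishes on $\ell=0$, that is, the coefficients of
$D_Q$ sum to zero on every coset of $\mathbb C\ell$.
\end{itemize}
If they hold, then $Q^0$ restricts to a nonzero constant on $\ell=0$. The
constant is $\pm1$ if no form of $Q$ is proportional to $\ell$.
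\end{lemma}
\begin{proof}
With $B_{2n}$ denoting the Bernoulli numbers, we have
\begin{equation}\label{log}
\log\widehat Q=\sum_{n=1}^\infty\frac{2^{2n}B_{2n}}{2n\,(2n)!}\,p_{2n}\,x^{2n},
\qquad D_Q=2\sum_{n=1}^\infty\frac{p_{2n}}{(2n)!}\,.
\end{equation}
The first series gives (i)$\Leftrightarrow$(ii) because $B_{2n}\neq0$. The second
is the expansion of $D_Q$ into homogeneous parts and gives
(ii)$\Leftrightarrow$(iii). The two versions of (iii) agree by the linear
independence of exponentials on the subspace $\ell=0$ of $\mathbb C^3$.

By (iii) we can number the forms so that $L_i\equiv\pm M_i$ modulo
$\mathbb C\ell$. Then either $L_i/M_i$ restricts to $\pm1$, or both forms are
multiples of $\ell$ and their quotient is a nonzero constant.
\end{proof}

For linear forms $\lambda,\ell_1,\dots,\ell_m$ ($m\geqslant1$, repetitions
allowed) put $\ell_J:=\sum_{j\in J}\ell_j$. If no $\lambda+\ell_J$ is zero, we
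have the product formula
$$B(\lambda;\ell_1,\dots,\ell_m):=\prod_{J\subseteq\{1,\dots,m\}}
\bigl(\sinh x(\lambda+\ell_J)\bigr)^{(-1)^{|J|}}.$$

\begin{proposition}\label{box}
Let $B=B(\lambda;\ell_1,\dots,\ell_m)$. Then $B=1$ at every point where some
$\ell_j$ vanishes and no $\lambda+\ell_J$ does. If $m$ is even, the power sums
of $B$ satisfy
$$p_{2n}=0\quad\mbox{for $2n<m$},\qquad p_m=m!\,\ell_1\cdots\ell_m.$$
\end{proposition}
\begin{proof}
Where $\ell_j=0$, the factors indexed by $J\not\ni j$ and by $J\cup\{j\}$ cancel.
For the power sums, apply the finite difference formula
\begin{equation}\label{difference}
\sum_J(-1)^{|J|}\varphi(\lambda+\ell_J)=(-1)^m\ell_1\cdots\ell_m
\int_{[0,1]^m}\varphi^{(m)}\Bigl(\lambda+\sum_js_j\ell_j\Bigr)\,ds
\end{equation}
to $\varphi(y)=y^{2n}$.
\end{proof}

Let $\Lambda$ be the lattice of integral forms. We identify its group ring
$\mathbb Z[\Lambda]$ with the ring of integer combinations of the $e^L$,
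$L\in\Lambda$. An element is \emph{even} if it is fixed by $e^L\mapsto e^{-L}$.

\begin{theorem}\label{general}
Let $\ell_1,\dots,\ell_m\in\Lambda$ $(m\geqslant1)$ be primitive and pairwise
non-proportional. Suppose that the lines $\ell_j=0$ cut the real projective plane
into $R$ regions, and put $\Delta:=\prod_j(1-e^{\ell_j})$.
\begin{itemize}
\item[\textup{(a)}] The map $Q\mapsto D_Q$ is a bijection from the integral
product formulae that restrict to a nonzero constant on each of the lines, taken
up to sign, onto the even elements of $\Delta\,\mathbb Z[\Lambda]$ in which
$e^0$ has coefficient zero.
\item[\textup{(b)}] Let $Q\neq1$ be any product formula that equals $1$ on each
of the lines. Then $\widehat Q=1+O(x^m)$, and the length of $Q$ is at
least $R/2$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The elements $D_Q$ with $Q$ integral are exactly the even elements of
$\mathbb Z[\Lambda]$ that have coefficient sum zero and do not involve $e^0$.
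Every multiple of $\Delta$ has coefficient sum zero. By Lemma~\ref{powersums},
$Q$ is a nonzero constant on $\ell_j=0$ if and only if $D_Q$ lies in the kernel
of $\mathbb Z[\Lambda]\to\mathbb Z[\Lambda/\mathbb Z\ell_j]$. As $\ell_j$ is
primitive, this kernel is the prime ideal generated by $1-e^{\ell_j}$. These $m$
principal prime ideals are distinct and $\mathbb Z[\Lambda]$ is factorial, so
their intersection is $\Delta\,\mathbb Z[\Lambda]$.

(b) By Lemma~\ref{powersums} each $p_{2n}$ is divisible by $\ell_1\cdots\ell_m$,
hence zero for $2n<m$. The first claim now follows from (\ref{log}).

Let $k$ be the length of $Q$ and $\Sigma$ the support of $D_Q$. Since
$Q\neq\pm1$, we have $0<|\Sigma|\leqslant4k$. Condition (iii) of the lemma shows
that
\begin{equation}\label{partner}
\mbox{for each $L\in\Sigma$ and each $j$ there is $c\neq0$ with
$L+c\,\ell_j\in\Sigma$.}
\end{equation}
The coefficients of the forms in $\Sigma$ span a finite-dimensional
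$\mathbb Q$-vector space. Embed it $\mathbb Q$-linearly into $\mathbb R$ and apply
the embedding to all coefficients. This preserves $|\Sigma|$, and it preserves
(\ref{partner}) because the $\ell_j$ are rational. So we may take $\Sigma$ to
consist of real forms.

The planes $\ell_j=0$ cut $\mathbb R^3$ into $2R$ open chambers. In each chamber
$C$ choose a point $u_C$ at which the forms in $\Sigma$ take distinct values, and
let $L_C\in\Sigma$ be the form with the largest value. Suppose that
$L_C=L_{C'}=L$. For each $j$, with $c$ as in (\ref{partner}), we get
$c\,\ell_j(u_C)<0$ and $c\,\ell_j(u_{C'})<0$. So each $\ell_j$ has the same sign
on $C$ and on $C'$, which means $C=C'$. Thus $2R\leqslant|\Sigma|\leqslant4k$.
\end{proof}

\section{Line arrangement considerations}
For Theorem~\ref{general}\,(b) we have to know how the Vogel lines intersect.

\begin{proposition}\label{regions}
The Vogel lines cut the real projective plane into $55$ regions.
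\end{proposition}
\begin{proof}
The table lists ten distinct orbits of points under permutation of the
coordinates.
$$\begin{array}{|c|l|c|}\hline
\mbox{point}&\mbox{forms vanishing there}&\mbox{orbit size}\\\hline\hline
(2,2,-1)&\alpha+2\gamma,\ \beta+2\gamma,\ 2\alpha-\beta+2\gamma,\
-\alpha+2\beta+2\gamma&3\\
(0,0,1)&\alpha+\beta,\ 2\alpha+\beta,\ \alpha+2\beta&3\\\hline
(1,-1,0)&\alpha+\beta,\ 2\alpha+2\beta-\gamma&3\\
(1,1,-2)&2\alpha+\gamma,\ 2\beta+\gamma&3\\
(1,1,-1)&\alpha+\gamma,\ \beta+\gamma&3\\
(3,2,-2)&\beta+\gamma,\ 2\alpha-\beta+2\gamma&6\\
(4,-2,1)&\alpha+2\beta,\ \beta+2\gamma&6\\
(1,-1,2)&\alpha+\beta,\ 2\beta+\gamma&6\\
(2,-2,1)&\alpha+\beta,\ \beta+2\gamma&6\\
(5,-4,2)&\beta+2\gamma,\ 2\alpha+2\beta-\gamma&6\\\hline
\end{array}$$
These points account for $3\cdot6+3\cdot3+39=\binom{12}{2}$ pairs of lines, so the
table is complete. The arrangement therefore has $45$ vertices and
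$3\cdot4+3\cdot3+39\cdot2=99$ edges. Its regions are discs and the Euler
characteristic of the plane is $1$, so there are $1-45+99=55$ of them.
\end{proof}

We turn to the configuration proposed in \cite{AM}. It consists of $36$ distinct
lines: the Vogel lines, twelve \emph{red} lines and twelve \emph{green} lines.
The $144$ intersections of a red with a green line, called \emph{nodes}, are to
be distinct, and each node is to lie on exactly one Vogel line. The intended
factor is the product of the red forms divided by the product of the green forms.

\begin{proposition}\label{net}
No such configuration in the complex projective plane is invariant under all
permutations of $\alpha,\beta,\gamma$.
\end{proposition}
\begin{proof}
Let $F$, $G$, $V$ be the products of the red, the green, and the Vogel forms.
A node lies on only one red and one green line. A Vogel line contains at most one
node from each red line, and since there are $144$ nodes, it contains exactly
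twelve. So the zeros of $F$ on a Vogel line are precisely its nodes, and likewise
for $G$. In particular,
\begin{equation}\label{avoid}
\mbox{no red or green line passes through a point on two Vogel lines.}
\end{equation}
The quotient $F/G$ is constant on each Vogel line, and by (\ref{avoid}) the twelve
constants agree. After rescaling we thus have $F-G=V$.

Let $\tau$ interchange $\alpha$ and $\beta$. Parametrize its axis
$A=\{\alpha=\beta\}$ by $(1-u,1-u,1+2u)$ with $u\in\mathbb C\cup\{\infty\}$. Up to
a nonzero constant,
\begin{equation}\label{axis}
V|_A=(1+u)^4(1-u)^3(2+u)^2(1-2u),
\end{equation}
which as a form of degree $12$ also has a double zero at $u=\infty$.

Assume that the configuration is invariant. Two of the $24$ coloured lines meet
on a Vogel line exactly when their colours differ, so $\tau$ either preserves or
interchanges the colours. In the second case the points $L\cap\tau L$, for $L$
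red, are twelve distinct nodes on $A$. But by (\ref{axis}) only five points of
$A$ lie on Vogel lines. Hence $\tau$ preserves the colours, and in the same way so
do the other transpositions.

The lines stable under $\tau$ are $A$, which contains $(0,0,1)$, and the lines
through $(1,-1,0)$. By (\ref{avoid}) none of them is coloured. A point of $A$ on a
red line $L$ therefore lies on a second red line $\tau L$, so $A$ contains no
node. Moreover, each orbit of coloured lines has size $6$ or $2$. There is only
one orbit of lines of size $2$, namely $\alpha+\omega\beta+\omega^2\gamma=0$ with
$\omega$ a primitive cube root of unity. So the twelve red lines form two orbits
of size $6$, and so do the green lines.

It follows that $F=f\cdot\tau f$ and $G=g\cdot\tau g$ for sextic forms $f,g$ that
are invariant under cyclic permutations. On $A$ we obtain
$$(f-g)(f+g)=V.$$
The two factors have no common zero on $A$, since such a zero would be a node.
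Each has degree $6$ as a binary form. By (\ref{axis}) the one that vanishes at
$u=-1$ is therefore a nonzero constant times
$$(1+u)^4(2+u)^2\qquad\mbox{or}\qquad(1+u)^4,$$
the latter with a double zero at $\infty$. Both have nonzero derivative at $u=0$.
However, the gradient of a cyclically invariant form at $(1,1,1)$ is a multiple
of $(1,1,1)$. So the derivatives of $f$ and $g$ at that point in the direction
$(-1,-1,2)$ vanish, a contradiction.
\end{proof}

\section{Synthesis and further remarks}
The following theorem combines the two preceding sections. Here \emph{symmetric}
means invariant under all permutations of $\alpha,\beta,\gamma$.

\begin{theorem}\label{summary}\leavevmode
\begin{itemize}
\item[\textup{(a)}] There are infinitely many symmetric integral non-uniqueness
factors of length at most $864$ whose classical limits are nonconstant and
pairwise distinct. None of their forms vanishes at a point of table
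\textup{(\ref{table})} or at a permutation of such a point, and they take the
value $1$ there.
\item[\textup{(b)}] For every $m$ there is a symmetric integral non-uniqueness
factor $Q$ with $Q=1+O(x^m)$.
\item[\textup{(c)}] Every non-uniqueness factor $Q$ satisfies
$\widehat Q=1+O(x^{12})$. The exponent $12$ is best possible.
\item[\textup{(d)}] Every non-uniqueness factor has length at least $28$.
\item[\textup{(e)}] Every integral non-uniqueness factor contains a form whose
coefficient of $\beta$ has absolute value at least $7$. The number $7$ is best
possible.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $\ell_1,\dots,\ell_{12}$ be the permutations of the forms
$$3\alpha+3\beta,\qquad2\alpha+\beta,\qquad2\alpha+2\beta-\gamma,$$
and put $Q_c:=B(ct;\ell_1,\dots,\ell_{12})$ for an integer $c\geqslant205$. A
permutation of the coordinates fixes $t$ and permutes the $\ell_j$, so $Q_c$ is
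symmetric. All coefficients of $ct+\ell_J$ are positive, so this form vanishes
identically on no Vogel line. By Proposition~\ref{box}, $Q_c$ equals $1$ on
each of them.

At a point of table (\ref{table}) we have $t>0$ and
$|\alpha|,|\beta|,|\gamma|\leqslant4t$. The absolute values of the coefficients
of all the $\ell_j$ add up to $51$. Hence $ct+\ell_J\geqslant(c-204)t>0$ at that
point and at its permutations, and $Q_c=1$ there.

At $(1,1,1)$ all $\ell_j$ are positive, and (\ref{difference}) with
$\varphi=\log$ gives
$$\log Q_c^0=-11!\,\ell_1\cdots\ell_{12}\int_{[0,1]^{12}}
\Bigl(3c+\sum_js_j\ell_j\Bigr)^{-12}ds.$$
This is negative and strictly increasing in $c$. So the $Q_c^0$ are distinct and
nonconstant.

Finally, for $y=e^{2\alpha+\beta}$ and $z=e^{\alpha+2\beta}$ we have
$yz=e^{3\alpha+3\beta}$ and
$$(1-y)(1-z)(1-yz)=1-y-z+y^2z+yz^2-y^2z^2.$$
So the absolute values of the coefficients of $\prod_j(1-e^{\ell_j})$ add up to at
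most $6^3\cdot2^3=1728$. After cancellation, $Q_c$ therefore has length at
most $864$.

(b) We may take $m\geqslant12$ even. Put
$B(x):=B(205t;\ell_1,\dots,\ell_{12},t,\dots,t)$, with $m-12$ copies of $t$. As in
(a), this formula is symmetric and equals $1$ on the Vogel lines. The same is then
true of $Q(x):=B(2x)/B(x)$, and $Q^0=1$. By Proposition~\ref{box} the power sums of
$Q$ vanish in degrees below $m$, while
$$p_m=(2^m-1)\,m!\,\ell_1\cdots\ell_{12}\,t^{m-12}\neq0.$$
Now use (\ref{log}).

(c) The bound is Theorem~\ref{general}\,(b). It is attained by $Q_c$, for which
$p_{12}=12!\,\ell_1\cdots\ell_{12}$.

(d) By Theorem~\ref{general}\,(b) and Proposition~\ref{regions} the length is at
least $55/2$.

(e) Now let $\ell_1,\dots,\ell_{12}$ be the primitive forms, that is, the
permutations of $\alpha+\beta$, $2\alpha+\beta$, $2\alpha+2\beta-\gamma$. Their
coefficients of $\beta$ are
$$1,1,0;\qquad2,2,1,1,0,0;\qquad2,2,-1.$$
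So the exponents of $e^\beta$ in $\Delta$ range from $-1$ to $12$. By
Theorem~\ref{general}\,(a), $D_Q$ is a nonzero multiple of $\Delta$, and hence its
largest and smallest exponents of $e^\beta$ differ by at least $13$. One of them
has absolute value at least $7$.

For sharpness take $B=B(100\alpha-5\beta;\ell_1,\dots,\ell_{12})$. In each of its
forms the coefficient of $\alpha$ is at least $99$, that of $\beta$ lies in
$[-6,7]$, and that of $\gamma$ lies in $[-1,12]$. No such form is proportional to
an $\ell_j$. By Proposition~\ref{box}, $B$ equals $1$ on the Vogel lines and has
$p_{12}\neq0$.
\end{proof}

Multiplying a universal formula by $Q_c$, or by $Q_c^0$ in the case of ordinary
dimensions, changes it while keeping its shape, its symmetries, and its values
at all simple Lie algebras. By (b), a quantum formula remains ambiguous even if
any finite part of its expansion in $x$ is prescribed on the whole plane.

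In the positive direction, let $F$ and $F'$ be product formulae whose quotient
equals $1$ on the Vogel lines. By (d), $F=F'$ if their lengths add up to at most
$27$. Thus a formula of length at most $13$, such as (\ref{adjoint}), is strictly
shorter than all its competitors. By (e), $F=F'$ also holds, whatever the lengths,
if both are integral and all their coefficients of $\beta$ lie in $[-6,6]$.

\begin{remark}
Only finitely many simple Lie algebras lie on the exceptional lines, so one may
prefer to impose the nine classical lines alone. By the table in
Proposition~\ref{regions} these have $3$ triple points and $27$ double points,
hence $34$ regions, and their coefficients of $\beta$ add up to $8$. The proofs of
the lower bounds in (c), (d), (e) then go through with $12$, $28$, $7$ replaced
by $10$, $17$, $4$ (recall that $\widehat Q$ is even in $x$).
\end{remark}

Two finer questions are not decided here. The least length of a non-uniqueness
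factor lies between $28$ and $864$, and we do not know its value. Also,
Proposition~\ref{net} does not exclude a configuration $(144_3\,36_{12})$ without
full symmetry, although by (d) the twelve red and twelve green forms of such a
configuration could not make up a factor for quantum dimensions.

\begin{thebibliography}{AM}
\bibitem[AM]{AM} M.~Y.~Avetisyan, R.~L.~Mkrtchyan, \textit{Uniqueness of universal
dimensions and configurations of points and lines}, Geom. Dedicata \textbf{216}
(2022).
\bibitem[BS]{BS} J.~M.~Burns, R.~Suter, \textit{Power sums of Coxeter exponents},
Adv. Math. \textbf{231} (2012).
\bibitem[HT]{HT} L.~Hajdu, R.~Tijdeman, \textit{Algebraic aspects of discrete
tomography}, J. Reine Angew. Math. \textbf{534} (2001).
\bibitem[LM]{LM} J.~M.~Landsberg, L.~Manivel, \textit{A universal dimension formula
for complex simple Lie algebras}, Adv. Math. \textbf{201} (2006).
\bibitem[Lo]{Lo} G.~G.~Lorentz, \textit{A problem of plane measure}, Amer. J. Math.
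\textbf{71} (1949).
\bibitem[Mk]{Mk} R.~L.~Mkrtchyan, \textit{On universal quantum dimensions}, Nuclear
Phys. B \textbf{921} (2017).
\bibitem[Re]{Re} A.~R\'enyi, \textit{On projections of probability distributions},
Acta Math. Acad. Sci. Hungar. \textbf{3} (1952).
\bibitem[Vo]{Vo} P.~Vogel, \textit{The universal Lie algebra}, preprint (1999).
\bibitem[We]{We} B.~W.~Westbury, \textit{Invariant tensors and diagrams}, Internat.
J. Modern Phys. A \textbf{18} (2003), suppl.
\end{thebibliography}

\end{document}
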